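\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\AC}{\mathsf{AC}^0}
\newcommand{\ACC}{\mathsf{ACC}^0}
\newcommand{\TC}{\mathsf{TC}^0}
\newcommand{\FO}{\mathsf{FO}}
\newcommand{\MOD}{\mathrm{MOD}}
\newcommand{\EQ}{\mathrm{EQUALITY}}
\newcommand{\SM}{\mathcal{L}}
\newcommand{\reduce}{\leq_{\mathrm{cd}}}
\newcommand{\Sc}{\Sigma_{\mathrm{call}}}
\newcommand{\Si}{\Sigma_{\mathrm{int}}}
\newcommand{\Sr}{\Sigma_{\mathrm{ret}}}
\newcommand{\lft}{\mathrm{left}}
\newcommand{\rgt}{\mathrm{right}}
\newcommand{\runin}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

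\title[$\AC$-Membership For Visibly Pushdown Languages]
{Undecidability Of $\AC$-Membership\\ For Visibly Pushdown Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the question whether one can decide which visibly pushdown languages
(VPLs) belong to $\AC$. G\"oller and Grosshans reduced it to a class of
\emph{intermediate} VPLs, none of which was known to lie inside or outside $\AC$.
Our main result is that the problem is undecidable, and in fact
$\Sigma^0_2$-complete, already for intermediate VPLs. Their basic examples
$L(S\to\varepsilon\mid ac^{k-1}Sb_1\mid ac^{l-1}Sb_2)$ turn out to be in $\AC$,
while other intermediate VPLs are $\TC$-complete. This refutes both of their
conjectures. On the positive side, definability of a VPL in $\FO[+]$ is decidable,
and so is membership in $\AC$ for a class of VPLs containing the basic examples.
As a corollary of the main result, some VPL is neither in $\AC$ nor
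$\ACC(m)$-hard for any $m$.

Our upper bounds rest on a constant-depth circuit that aligns two differently
spaced copies of a word.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about recognizing formal languages by circuits of constant depth.
For regular languages the picture is complete: Barrington, Compton, Straubing and
Th\'erien~\cite{BCST} showed that membership in $\AC$ amounts to a decidable
property of the syntactic morphism, and that every regular language without this
property is hard for modular counting. Finer decidable classifications are still
being found~\cite{GM}.

The visibly pushdown languages (VPLs) of Alur and Madhusudan~\cite{AM} are accepted
by pushdown automata in which the input letter dictates the type of stack operation.
They are closed under Boolean operations and have a decidable equivalence problem,
so one may hope that the classification carries over to them.

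\runin{Related work.}
Krebs, Lange and Ludwig~\cite{KLL} carried it over to the visibly counter
languages, and showed that those in $\AC$ are definable in first-order logic with
addition, $\FO[+]$. The closest earlier work, and the strongest result on general
VPLs that we know of, is due to G\"oller and Grosshans~\cite[Theorem~2.9]{GG}.
Their algorithm gives one of three answers for a VPL: it is in $\AC$, it is
$\ACC(m)$-hard for some $m\geq2$, or it is constant-depth equivalent to a disjoint
union of \emph{intermediate} VPLs. In the third case one of the intermediate VPLs
\[
\SM_{k,l}=L(S\to\varepsilon\mid ac^{k-1}Sb_1\mid ac^{l-1}Sb_2),
\qquad k,l\geq1,\ k\neq l,
\]
reduces to it. They conjecture that no intermediate VPL is in $\ACC$ or $\TC$-hard
\cite[Conjecture~2.8]{GG}, and that $\AC$ contains all intermediate VPLs or none
\cite[Conjecture~2.10]{GG}. Either conjecture would turn their algorithm into a
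decision procedure.

Our proofs borrow several ideas. Choosing the least factor in a window is the
idea behind winnowing~\cite{SWA}. Breaking symmetry by the position of a first
mismatch goes back to Cole and Vishkin~\cite{CV}, and periodic factors need separate
treatment as they do for string synchronizing sets~\cite{KK}. Parsings built from
these ideas normally take logarithmically many rounds; Albert~\cite{Albert}
maintains one in constant parallel time per update. Our setting is static, and
factors of one copy of the word cannot be compared directly with factors of the
other. Checking computations with two heads is classical~\cite{Rosenberg}, and our
lower bound for $\FO[+]$ is a decomposition in the manner of Feferman and
Vaught~\cite{FV}.

\runin{Our contribution.}
We prove that the third answer cannot be eliminated: membership of a VPL in $\AC$
is $\Sigma^0_2$-complete. We also show that the first answer is given exactly for
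the VPLs in $\FO[+]$, so that definability in this logic is decidable. Finally, we
resolve the third answer on a class that contains every $\SM_{k,l}$.

Two phenomena are responsible. A word of $\SM_{k,l}$ spells the same bit sequence
twice, with different spacings. Although $\AC$ cannot count, we show that it can
align the two copies, whence $\SM_{k,l}\in\AC$. But if an extra letter on one side
may be accounted for at any later time on the other side, then an intermediate VPL
can be $\TC$-complete. We let a Turing machine control how much of this slack there
is.

\runin{Organization.}
Section~\ref{s:prelim} fixes notation and states the results.
Section~\ref{s:align} proves the alignment theorem and does not involve VPLs.
Section~\ref{s:spines} gives a recipe for intermediate VPLs and a $\TC$-complete
example. The main theorem is proved in Section~\ref{s:main}, and
Section~\ref{s:concl} lists open questions.

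\section{Preliminaries}\label{s:prelim}

Intervals $[s,t]$ consist of integers, $|w|_a$ is the number of occurrences of $a$
in $w$, and $w^R$ is the reversal of $w$. The following notions are those
of~\cite{GG}.

The alphabet $\Sigma$ is partitioned into calls $\Sc$, internal letters $\Si$ and
returns $\Sr$. A word is \emph{well-matched} if its calls and returns form a
balanced bracket sequence. A \emph{VPL} is a set of well-matched words accepted by
a deterministic visibly pushdown automaton (DVPA), which pushes on calls, pops on
returns and keeps its stack on internal letters. Nondeterministic such automata
can be effectively determinized~\cite{AM}.

A \emph{context} is a pair $(u,v)$ with $uv$ well-matched. We call it \emph{rising}
if $u$ has more calls than returns. We put $(u,v)\circ(u',v')=(uu',v'v)$ and
$(u,v)w=uwv$. For a VPL $L$ we write $\sigma\equiv_L\tau$ if
$(\chi\circ\sigma)w\in L\Leftrightarrow(\chi\circ\tau)w\in L$ for all contexts
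$\chi$ and well-matched $w$.

A set of contexts is \emph{length-synchronous} if $|u|/|v|$ is the same for all its
rising members $(u,v)$. It is \emph{weakly length-synchronous} if, among its rising
members, $u$ determines $|v|$ and $v$ determines $|u|$. A VPL $L$ is
\emph{length-synchronous} if the $\equiv_L$-class of $\sigma$ is length-synchronous
whenever $\sigma^2\equiv_L\sigma$ and $(\chi\circ\sigma)w\in L$ for some $\chi,w$.
It is \emph{quasi-counterfree} if, for every context
$\sigma\in\Sigma^k\times\Sigma^l$, either $\sigma^n\equiv_L\sigma^{n+1}$ for some
$n$, or $\sigma^2$ is equivalent to no context in $\Sigma^k\times\Sigma^l$.

\begin{defi}[Intermediate VPL]
Let $G$ be a grammar with start symbol $S$ and the production $S\to\varepsilon$.
Let all its other productions have the form $T\to uT'v$, where $(u,v)$ is a rising
context, $u$ has no return and $v$ has no call. Then $L(G)$ is \emph{intermediate}
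if it is quasi-counterfree and $\{(u,v)\mid S\Rightarrow_G^*uSv\}$ is weakly
length-synchronous but not length-synchronous.
\end{defi}

\begin{fact}[{\cite[Sections 3.2, 4.4, 5.2, 5.3 and 6]{GG}}]\label{f:GG}
Let $L$ be a VPL.
\begin{enumerate}
\item[(a)] The $\equiv_L$-classes form a finite monoid. $L$ is quasi-counterfree
if, and only if, for no $k,l$ do the classes of the contexts in
$\Sigma^k\times\Sigma^l$ include a non-trivial group.
\item[(b)] If $L$ is not quasi-counterfree, then $L\notin\AC$.
\item[(c)] If $L$ is length-synchronous and quasi-counterfree, then $L\in\FO[+]$.
\item[(d)] Both properties in \textup{(c)} are decidable from a DVPA for $L$.
\end{enumerate}
\end{fact}

\subsection{Complexity and logic}
As in~\cite{GG}, circuit families are non-uniform and $\reduce$ is constant-depth
truth-table reducibility~\cite{CSV}. An \emph{$\AC$ circuit} is a member of a family
of constant depth and polynomial size. Such circuits can quantify over polynomially
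many values and evaluate any function of $O(\log n)$ bits. The language
$\EQ=\{\beta\in\{0,1\}^*\mid|\beta|_0=|\beta|_1\}$ is $\TC$-complete. No language
$\MOD_m=\{\beta\mid m\text{ divides }|\beta|_1\}$ with $m\geq2$ is in $\AC$, and
parity does not even have $\AC$ circuits on an infinite set of
lengths~\cite{Hastad}. A regular language is definable in $\FO[<]$ if, and only if,
it is \emph{aperiodic}: there is $n_0$ such that, for all $x,y,z$, membership of
$xy^nz$ is the same for all $n\geq n_0$. See~\cite{Straubing} for this background.

\begin{fact}[Approximate counting \cite{AB,Ajtai}]\label{f:count}
For each $k$ there are $\AC$ circuits that, on input $\beta\in\{0,1\}^n$, output a
number differing from $|\beta|_1$ by at most $|\beta|_1/\log^kn$.
\end{fact}

In particular, counts that are at most $\log n$ can be computed exactly.

A set is in $\Sigma^0_2$ if it is defined by a condition $\exists d\,\forall n\,R$
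with $R$ decidable. The set $\mathrm{FIN}$ of Turing machines that accept finitely
many inputs is $\Sigma^0_2$-complete under many-one reductions, and its complement
is not in $\Sigma^0_2$~\cite{Soare}.

\subsection{Main result}
A \emph{level} is a context $(ax,yb)$ with $a\in\Sc$, $b\in\Sr$ and $x,y\in\Si^*$.
Let $P$ be a finite set of levels. A word $\pi=\pi_1\cdots\pi_m\in P^*$ stands for
the context $\pi_1\circ\dots\circ\pi_m=(u,v)$. We put $[\pi]=uv$ and
$\|\pi\|=(|u|,|v|)$, and $[X]=\{[\pi]\mid\pi\in X\}$ for $X\subseteq P^*$.

\begin{defi}[Levelwise synchronicity]
A VPL is \emph{levelwise synchronous} if it is contained in $[P^*]$ for some finite,
weakly length-synchronous set $P$ of levels.
\end{defi}

For example, $\SM_{k,l}=[P^*]$ for $P=\{(ac^{k-1},b_1),(ac^{l-1},b_2)\}$.

\begin{thm}\label{t:main}\leavevmode
\begin{enumerate}
\item Given a DVPA $A$, the question whether $L(A)\in\AC$ is $\Sigma^0_2$-complete.
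Hardness holds already for intermediate VPLs. Moreover, no algorithm distinguishes
the intermediate VPLs in $\AC$ from the $\TC$-complete ones.
\item A VPL is in $\FO[+]$ if, and only if, it is length-synchronous and
quasi-counterfree. This is decidable. No intermediate VPL is in $\FO[+]$.
\item A levelwise synchronous VPL is in $\AC$ if, and only if, it is
quasi-counterfree. This is decidable. In particular, every $\SM_{k,l}$ is in $\AC$.
\end{enumerate}
\end{thm}

\subsection{Corollary for intermediate languages}
Both conjectures of~\cite{GG} are thus false. The dichotomy known for regular
languages also fails, even if one does not ask for an algorithm.

\begin{cor}\label{c:main}
Let $K_1,K_2,\ldots$ be a uniformly decidable sequence of languages outside $\AC$.
Then there is an intermediate VPL $L\notin\AC$ such that $K_i\reduce L$ for no $i$.
In particular, some intermediate VPL is neither in $\AC$ nor $\ACC(m)$-hard for any
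$m\geq2$, and the intermediate VPLs fall into infinitely many classes under
constant-depth equivalence.
\end{cor}

\section{Combinatorial foundations and the alignment theorem}\label{s:align}

We consider arrays of $n$ cells, each of which is blank or holds a letter from
$[1,n]$.

\begin{defi}[Layout]
An array is a \emph{layout} of the word $z_1\cdots z_m$ if its non-blank cells
$c_1<\dots<c_m$ hold $z_1,\dots,z_m$, and $z_i=z_j$ implies
$c_{i+1}-c_i=c_{j+1}-c_j$ for all $i,j<m$. An \emph{alignment} of two arrays is a
bijection between their non-blank cells that preserves order and letters.
\end{defi}

\begin{thm}[Alignment]\label{t:align}
There are $\AC$ circuits that, given two arrays, either reject or output an
alignment, and that never reject two layouts of the same word.
\end{thm}

By enlarging $n$ we may also use pairs of polynomially bounded numbers as letters.

\runin{Proof strategy.}
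Inside one layout a circuit can compare factors exactly, and it can measure
distances in the underlying word approximately. So it can evaluate a two-round
Ehrenfeucht--Fra\"iss\'e game between the two layouts that refers only to such
information. We show that this game tells any two positions apart, provided the
word has no fourth power. The proof is an induction of unbounded depth, but the
game has only two rounds. Fourth powers are removed beforehand by annotating the
letters.

\subsection{A game on words without fourth powers}
Until the end of Section~\ref{s:markers}, let $(z_t)_{t\in\Z}$ be a word over a
linearly ordered alphabet that has no non-empty factor $QQQQ$. We write
$z[s,t)=z_s\cdots z_{t-1}$ for $s\leq t$, and $S_t=z_tz_{t+1}\cdots$. Let
$\lambda(s,t)$ be the length of the longest common prefix of $S_s$ and $S_t$. Then
$\lambda(t,t)=\infty$ and
\begin{equation}\label{e:lcp}
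\lambda(s,t)<3|s-t|\qquad\text{for }s\neq t.
\end{equation}
Let $\mu(s,t)$ be the position between $s$ and $t$, both included, whose suffix is
lexicographically least.

Let $N$ exceed a sufficiently large absolute constant, and put
\[
\Lambda=\log_2N,\qquad K=\lceil\Lambda^3\rceil,\qquad\delta=\Lambda^{-5}.
\]

\begin{defi}
A tuple of positions $(t'_i)_i$ \emph{answers} a tuple $(t_i)_i$ if, for all indices
$i,j,k,l$,
\begin{enumerate}
\item[(A1)] $z_{t'_i}=z_{t_i}$;
\item[(A2)] $|(t'_i-t'_j)-(t_i-t_j)|\leq\delta|t_i-t_j|$;
\item[(A3)] $t_i=\mu(t_j,t_k)$ implies $t'_i=\mu(t'_j,t'_k)$;
\item[(A4)] $z[t_i,t_j)=z[t_k,t_l)$ implies $z[t'_i,t'_j)=z[t'_k,t'_l)$.
\end{enumerate}
We write $Y\preceq_RY'$ if, for all $t_1,\dots,t_{16}\in[Y-R,Y+R]$, some tuple
$(Y',t'_1,\dots,t'_{16})$ answers $(Y,t_1,\dots,t_{16})$. Choosing the $t_i$ is
called \emph{playing} them.
\end{defi}

Condition (A2) preserves order, equality and adjacency of positions. It also keeps
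all answers within $2R$ of $Y'$. By~\eqref{e:lcp}, comparing two suffixes that start
in this range reads at most $12R$ letters of each. Hence:
\begin{equation}\label{e:local}
\text{whether $Y\preceq_RY'$ depends on $Y'$ only through the factor of radius
$14R$ around $Y'$.}
\end{equation}

\subsection{Two lemmas on sequences}
Let $w\geq1$ and let $f$ map a finite interval $H$ to a linear order. A \emph{pit}
of $f$ is a position $t$ with $[t-w,t+w]\subseteq H$ and $f(t)\leq f(s)$ for all
$s\in[t-w,t+w]$.

\begin{lem}\label{l:descent}
Suppose that $|H|\geq10w$ and $f$ has no pit. Then there are a direction
$\kappa\in\{\pm1\}$ and an interval $H'\subseteq H$ with $|H'|\geq|H|/2-3w$ such
that the following holds. On each interval $Q\subseteq H'$, traversed in direction
$\kappa$, the minimum of $f$ is attained only among the last $w$ positions.
\end{lem}

\begin{proof}
Let $c$ be a middle position of $H$ and let $r_0$ minimize $f$ on $[c-w,c+w]$. Some
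position within $w$ of $r_0$ has a smaller value. By symmetry we assume that it lies
to the right of $c+w$. Then $r_0>c$, so $r_0$ minimizes $f$ on $[r_0-w,r_0]$.

Let $r_{j+1}$ be the first position after $r_j$ with a smaller value than $r_j$.
Each $r_j$ minimizes $f$ on $[r_0-w,r_j]$ and is not a pit. So, as long as
$r_j\leq\max H-w$, the position $r_{j+1}$ exists and is at most $r_j+w$.

Take $\kappa=1$ and $H'=[c+w,\max H-w]$. Let $[s,t]\subseteq H'$ have more than $w$
elements. The last $r_j\leq t$ satisfies $r_j>t-w\geq s\geq r_0$, and all positions
of $[s,r_j-1]$ have larger values than $r_j$.
\end{proof}

The next lemma finds a place where a monotone sequence is hardly convex. It will
keep errors from growing by a constant factor in each step of the induction.

\begin{lem}\label{l:convex}
Let $1\leq A\leq B\leq w\leq2N$ be integers and $T=\lceil20\Lambda^2\rceil w$. Let
$D\colon[0,T]\to\Z$ be non-decreasing with $D(w)<D(2w)$ and $D(T)-D(0)\leq12N$.
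Then there is $j\in[0,T-B]$ with $D(j+A)>D(j)$ and
\[
D(j+B)-D(j)\leq e^{1/(10\Lambda)}\,\frac BA\,\bigl(D(j+A)-D(j)\bigr).
\]
\end{lem}

\begin{proof}
Let $E(x)=\frac12\exp\bigl(\frac{x-2w}{10\Lambda w}\bigr)$ and let $i$ maximize
$D-E$ on $[0,T]$. For $x<w$ we have $D(x)-E(x)<D(2w)-1$. For $x>T-w$ the same holds,
because $E(x)\geq\frac12e^{2\Lambda-1}>12N+1$. As $E(2w)=\frac12$, we get
$i\in[w,T-w]$. Put $j=i-A$. Maximality of $i$ and convexity of $E$ give
\begin{align*}
D(i)-D(j)&\geq E(i)-E(j)\geq A\,E'(j)>0,\\
D(j+B)-D(i)&\leq E(j+B)-E(i)\leq(B-A)\,e^{1/(10\Lambda)}E'(j).
\end{align*}
The claim follows.
\end{proof}

\subsection{Positions that survive no shift}\label{s:markers}

\begin{prop}\label{p:marker}
Let $1\leq a\leq b\leq N$ be integers with $b/a\leq4b^{-1/\Lambda}$, let
$\sigma\in\{\pm1\}$, and let $J$ be a finite interval with $|J|\geq Kb$. Then there
is $Y\in J$ such that no $Y'$ with $a\leq\sigma(Y'-Y)\leq b$ satisfies
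$Y\preceq_{40b}Y'$.
\end{prop}

\begin{proof}
We use strong induction on $b$. Suppose that every $Y\in J$ has such a $Y'$, called
its \emph{partner}. Put $w=2b$, so that $(1-\delta)w>b$. For an interval $H$, let
$H^\circ$ be $H$ without its first and last $30w$ positions. Answers to played
positions are denoted by primes.

\smallskip\noindent\emph{Step 1: the least suffixes are monotone.}
Suppose that $t\mapsto S_t$ has a pit $Y$ on $J$. Play $Y-w$ and $Y+w$. The answers
enclose $Y$, and by (A3) the least suffix between them starts at $Y'$. This
contradicts $S_Y<S_{Y'}$.

So Lemma~\ref{l:descent} yields an interval $H_1\subseteq J$ and a direction
$\kappa$. Put
\[
g(t)=\mu(t-\kappa(w-1),t),\qquad\ell(v)=\lambda(g(v),g(v+1)).
\]
For positions in $H_1^\circ$ we have:
\begin{enumerate}
\item[(G1)] $g(t)=\mu(s,t)$ whenever $\kappa(t-s)\geq w$, even for $s\in H_1$;
\item[(G2)] $|g(t)-t|<w$, and $g(s)\neq g(t)$ whenever $|s-t|\geq w$;
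\item[(G3)] $\lambda(g(s),g(t))=\min_{s\leq v<t}\ell(v)$ for $s<t$.
\end{enumerate}
Here (G1) is the conclusion of the lemma and (G2) holds by definition. By (G1) the
sequence $S_{g(t)}$ is lexicographically monotone, which gives (G3).

To \emph{probe} a pair $(s,t)$ with $g(s)\neq g(t)$ is to play the eight positions
\[
r,\quad r-2\kappa w,\quad g(r),\quad g(r)+\lambda(g(s),g(t))
\qquad\text{for }r\in\{s,t\}.
\]
By (A2), (A3) and (G1), the answer to $g(r)$ is $g(r')$. By (A4) and (A1), the
answer to $g(r)+\lambda(g(s),g(t))$ is then $g(r')+\lambda(g(s'),g(t'))$.

We shall probe around a position $v$ in Step~2 and around a position $t$ in Step~3.
In both cases (G2) and~\eqref{e:lcp} place all played positions within $16w\leq40b$
of $Y$, and all answers within $30w$ of $v$ or $t$. So the plays are legal and the
answers stay in the ranges where our identities hold.

\smallskip\noindent\emph{Step 2: the mismatch depths are monotone.}
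Suppose that $\ell$ has a pit $v$ on $H_1^{\circ\circ}$. By (G3) and (G2),
$\ell(v)=\lambda(g(v-w),g(v+w))<\infty$. Take $Y=v$, with partner $v'$, and probe
$(v,v+1)$ and $(s,t)=(v-w,v+w)$.

The factors of length $\ell(v)$ at $g(v)$ and at $g(s)$ are equal, so (A4) gives
$\ell(v')=\lambda(g(s'),g(t'))$. Since $s'<v<t'$, this is at most $\ell(v)$. As $v$
is a pit, we get $\ell(v')=\ell(v)$, and then $\lambda(g(v),g(v'))=\ell(v)$ by (G3).
Thus the letters at $g(v)+\ell(v)$ and $g(v')+\ell(v')$ differ, contrary to (A1).

So Lemma~\ref{l:descent} yields an interval $H_2\subseteq H_1^{\circ\circ}$ with
$|H_2|\geq Kb/4-O(w)$ and a direction $\nu$. Put $d(t)=\lambda(g(t-\nu w),g(t))$.
For positions in $H_2^\circ$ we have:
\begin{enumerate}
\item[(D1)] $d(t)=\lambda(g(s),g(t))$ whenever $\nu(t-s)\geq w$, even for
$s\in H_2$;
\item[(D2)] $d$ is non-increasing in direction $\nu$, and $d(t+\nu w)<d(t)<6w$;
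\item[(D3)] $\lambda(g(t),g(t'))\geq\min(d(t),d(t'))$.
\end{enumerate}
The bound $6w$ comes from~\eqref{e:lcp}. The rest of (D1) and (D2) follows from the
lemma and (G3). For (D3), apply (D1) to $t$ and $t'$ with a common $s$.

\smallskip\noindent\emph{Step 3: the shift induces a much smaller shift of depths.}
Put $A=\lceil a-14\delta b\rceil$, $B=\lfloor b+14\delta b\rfloor$ and
$\tau=-\sigma\nu$. Since $b\leq4a$, we have $1\leq A\leq B\leq w$ and
$B/A\leq(1+O(\delta))\,b/a$. With $T$ as in Lemma~\ref{l:convex}, there is $t_0$ such
that $t_0+\sigma[0,T]\subseteq H_2^{\circ\circ}$. By (D2) the lemma applies to
$D(j)=\tau d(t_0+\sigma j)$. It yields $t\in H_2^{\circ\circ}$ such that
\[
a_1=\tau\bigl(d(t+\sigma A)-d(t)\bigr),\qquad
b_1=\tau\bigl(d(t+\sigma B)-d(t)\bigr)
\]
satisfy
\begin{equation}\label{e:ratio}
1\leq a_1\leq b_1\leq e^{1/(10\Lambda)}(1+O(\delta))\,\frac ba\,a_1\leq5a_1.
\end{equation}

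Let $Y\in[g(t),g(t)+d(t)]\subseteq J$ be arbitrary, and probe $(t-2\nu w,t)$. By
(D1), the answers to $g(t)$ and $g(t)+d(t)$ are $g(t')$ and $g(t')+d(t')$. As
$|t-Y|\leq14b$, condition (A2) gives $\sigma(t'-t)\in[A,B]$. Hence
\begin{equation}\label{e:depth}
a_1\leq\tau\bigl(d(t')-d(t)\bigr)\leq b_1.
\end{equation}
Condition (A2) also gives $|d(t')-d(t)|\leq\delta d(t)$. Therefore
\begin{equation}\label{e:small}
b_1\leq5a_1\leq5\delta d(t)<60\delta b.
\end{equation}
For small $b$ this is already a contradiction.

\smallskip\noindent\emph{Step 4: induction inside the common prefix.}
Put $\eta=4\delta Kb_1$, which is $O(\Lambda^{-2})a_1$, and put
$a_2=\lceil a_1-\eta\rceil$ and $b_2=\lfloor b_1+\eta\rfloor$. Then
$1\leq a_2\leq b_2\leq2b_1\leq b/2$. Since $1/10<\ln2$, \eqref{e:ratio} gives
\[
\frac{b_2}{a_2}\leq e^{1/(10\Lambda)}\bigl(1+O(\Lambda^{-2})\bigr)\frac ba
\leq2^{1/\Lambda}\cdot4b^{-1/\Lambda}\leq4b_2^{-1/\Lambda}.
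\]
By~\eqref{e:small} we have $4Kb_1\leq d(t)/2$. So the interval
$J_2=g(t)+d(t)+[-4Kb_1,-2Kb_1]$ lies in the second half of $[g(t),g(t)+d(t)]$, and
$|J_2|\geq Kb_2$. By induction there is $Y\in J_2$ such that
\begin{equation}\label{e:ih}
\text{no $Z$ with $a_2\leq\tau(Z-Y)\leq b_2$ satisfies $Y\preceq_{40b_2}Z$.}
\end{equation}

Let $Y'$ be the partner of this $Y$, probe as in Step~3, and put
$Z=g(t)+(Y'-g(t'))$. Condition (A2) for the positions $Y$ and $g(t)+d(t)$ gives
\[
\bigl|(Z-Y)-(d(t')-d(t))\bigr|\leq\eta.
\]
With~\eqref{e:depth} we get $a_2\leq\tau(Z-Y)\leq b_2$. Hence all positions within
$14\cdot40b_2\leq1120b_1$ of $Z$ lie in $g(t)+[0,d(t)-b_1-1]$. By (D3)
and~\eqref{e:depth}, the suffixes at $g(t)$ and $g(t')$ agree on their first
$d(t)-b_1$ letters. So the factors of that radius around $Z$ and around $Y'$ are
equal. Now $Y\preceq_{40b}Y'$ implies $Y\preceq_{40b_2}Y'$, and~\eqref{e:local}
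gives $Y\preceq_{40b_2}Z$. This contradicts~\eqref{e:ih}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:align}}
The circuit computes a relation between the cells of the two arrays. It outputs the
relation if it is an alignment, which is a first-order property, and rejects
otherwise. So we may assume that the input consists of two layouts of one word
$x=x_1\cdots x_m$, and that $n$ is large.

In a layout, two non-empty factors are equal if, and only if, the segments of cells
from their first to their last letters are equal. Thus equality of factors
\emph{within one layout} can be tested in $\AC$.

\smallskip\noindent\emph{Removing fourth powers.}
For a position $s$ let $P_1,\dots,P_k$ be the primitive words whose cubes are
prefixes of $x_s\cdots x_m$, in order of increasing length. Let $e_i$ be maximal
such that $P_i^{e_i}$ is a prefix, and put $z_s=(x_s;e_1,\dots,e_k)$.

A word of length at least $p+q$ with periods $p$ and $q$ has period
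$\gcd(p,q)$~\cite{FW}. If $|P_{i+1}|\leq2|P_i|$, then applying this to $P_i^3$ would
show that $P_{i+1}$ is not primitive. So $k\leq\log_2n$.

Both layouts allow us to compute $z_s$ in $\AC$. Let $P$ start at $s$ and extend
from cell $c$ to cell $c''$, and let $c'$ be the next non-blank cell. Then $P^e$ is
a prefix if, and only if, the segment from $c$ to $c''+(e-1)(c'-c)$ lies in the array
and has period $c'-c$. The word $P$ is primitive if, and only if, it occurs just
twice in $PP$. Its index among the $P_i$ is a count of at most $\log_2n$.

Replacing each $x_s$ by $z_s$ gives two layouts of $z=z_1\cdots z_m$, now with
letters of $O(\log^2n)$ bits. Suppose that $z$ has a fourth power of period $q$ at
position $s$. Then $x$ has the same $3q$ letters from $s$ on and from $s+q$ on. So
the primitive root $P$ of $x_s\cdots x_{s+q-1}$ has the same index in the lists at
$s$ and at $s+q$. Its two exponents differ by $q/|P|$, contradicting $z_s=z_{s+q}$.

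Extend $z$ to $\Z$ by pairwise distinct fresh letters, each determined by its side
and its distance from the word. This creates no fourth power. Attach the nearest
$n^2$ of these letters, in consecutive cells, at both ends of both layouts. Order
the letters by their binary encodings. A comparison of two suffixes ends at the
latest at the first fresh letter. So $\mu$ is computable in $\AC$ in each padded
layout.

\smallskip\noindent\emph{Evaluating the game.}
Put $N=2n$. For a tuple in the first padded layout and a tuple in the second, the
circuit can test (A1), (A3) and (A4) exactly. By Fact~\ref{f:count} it can estimate
signed distances in $z$ with relative error $\delta/10$. In place of (A2) it tests
that corresponding estimates $\Delta,\Delta'$ satisfy
$|\Delta'-\Delta|\leq\delta|\Delta|/2$. Equal distances pass this test, and passing
it implies (A2).

Relate a position $p$ of $x$ in the first layout to a position $p'$ of $x$ in the
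second if
\[
\forall Y\ \exists Y'\ \forall t_1,\dots,t_{16}\ \exists t'_1,\dots,t'_{16}:\quad
(p,Y,t_1,\dots,t_{16})\text{ and }(p',Y',t'_1,\dots,t'_{16})\text{ pass all tests.}
\]
Unprimed variables range over the first padded layout and primed ones over the
second. This relation is computable in $\AC$, and it holds for $p=p'$ by copying.

Let $p'-p=\sigma\Delta$ with $\Delta\geq1$ and $\sigma\in\{\pm1\}$. Put
$a=\lceil0.9\Delta\rceil$ and $b=\lfloor1.1\Delta\rfloor$. Then $b\leq N$ and
$b/a\leq2\leq4b^{-1/\Lambda}$. Choose $Y\in[p,p+Kb]$ by
Proposition~\ref{p:marker}. All positions within $40b$ of $Y$ are present in the
padded layout. Any $Y'$ as in the formula satisfies $Y\preceq_{40b}Y'$ and
$|(Y'-Y)-\sigma\Delta|\leq\delta Kb\leq0.1\Delta$, which the choice of $Y$ excludes.
So the relation is the alignment.\qed

\section{Intermediate languages from aperiodic sets of level words}\label{s:spines}

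In this section $c$ is the only internal letter and $P$ consists of all levels
$(a,b)$ and $(a,cb)$ with $a\in\Sc$ and $b\in\Sr$. The map $\pi\mapsto[\pi]$ is then
injective.

\begin{lem}\label{l:spine}
Let $X$ be an $\FO[<]$-definable submonoid of $P^*$ whose contexts form a weakly
length-synchronous but not length-synchronous set. Then $[X]$ is an intermediate VPL
in $\TC$. A witnessing grammar and a DVPA are computable from a sentence for $X$.
\end{lem}

\begin{proof}
Take a nondeterministic automaton for $X\setminus\{\varepsilon\}$ with one initial
state that is never entered and one final state that is never left. Merge the two
into a state $S$. The loops at $S$ spell exactly $X$. Turn each transition from $T$
to $T'$ with label $(u,v)$ into a production $T\to uT'v$, and add $S\to\varepsilon$.
This grammar has the required form and the required set of contexts. A visibly
pushdown automaton simulates it by guessing a production at each call and pushing
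its right part. Threshold circuits can match calls with returns, recover $\pi$ from
$[\pi]$ and evaluate the sentence.

It remains to show that $L=[X]$ is quasi-counterfree. We show that every context
$\sigma=(u,v)\neq(\varepsilon,\varepsilon)$ satisfies
$\sigma^n\equiv_L\sigma^{n+1}$ for some $n$. This is clear if no word
$(\chi\circ\sigma^2)w$ is in $L$. Otherwise $uu$ and $vv$ are factors of a word of
$L$. In such a word no call follows a non-call, and $cc$ does not occur. So each of
$u,v$ consists of calls only or contains no call. As $uv$ is well-matched and not in
$c^+$, it follows that $u\in\Sc^+$ and $v$ has no call.

Fix $\chi$ and $w$. For $n\geq2$ the words $(\chi\circ\sigma^n)w$ have the same last
letter and the same factors of length two, so all or none of them lie in $[P^*]$. A
level is determined by its call, its return and the letter preceding that return.
So if they lie in $[P^*]$, these words are $[\pi_1\pi_2^{n-1}\pi_3]$ for fixed
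$\pi_1,\pi_2,\pi_3$. Aperiodicity of $X$ concludes the proof.
\end{proof}

The following example shows the mechanism of our main lower bound in its simplest
form.

\begin{prop}\label{p:hard}
Let $a,a'$ be calls and $b$ a return. The grammar
\[
S\to\varepsilon\mid aSb\mid aTcb,\qquad T\to aTb\mid a'Sb
\]
generates a $\TC$-complete intermediate VPL.
\end{prop}

\begin{proof}
The language is $[X]$, where a level word is in $X$ if deleting all $(a,b)$ from it
leaves a power of $(a,cb)(a',b)$. The contexts of $X$ satisfy $|u|=|v|_b$ and
$|v|=|u|+|u|_{a'}$, so Lemma~\ref{l:spine} applies.

We reduce from $\EQ$. Let $\beta\in\{0,1\}^k$ with $k$ even, and let $D=k+2$. Put
$(U_i,V_i)=(a^D,b^D)$ if $\beta_i=0$ and $(U_i,V_i)=(a^{D-1}a',b^{D-1}c)$ if
$\beta_i=1$. Output $U_1\cdots U_k\,(V_1\cdots V_kb^{k/2})^R$. This word is
well-matched exactly if $|\beta|_1=k/2$. In that case let $\beta_i=1$, and let $h<k$
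be the number of earlier ones. The letter $c$ of $V_i$ belongs to level $iD-1-h$,
which lies strictly between $(i-1)D$ and $iD$. The letter $a'$ of $U_i$ belongs to
level $iD$. So the word is in $[X]$.
\end{proof}

\section{Proof of the main theorem}\label{s:main}

\subsection{Proof outline for Theorem~\ref{t:main}}
In Section~\ref{s:inter} we compute from a Turing machine $M$ an intermediate VPL
$L_M$ in $\TC$. Each input accepted by $M$ has a \emph{history}, a word that lists
its computation. We prove:
\begin{itemize}
\item If $M$ has a history of length $m$, then counting the zeros among $m$ bits
reduces to $L_M$ on words of length $O(m^4)$ (Proposition~\ref{p:lower}).
\item If $M$ has finitely many histories, then $L_M\in\AC$
(Proposition~\ref{p:upper}).
\end{itemize}

If $M$ has infinitely many histories, then $\AC$ circuits for $L_M$ would give $\AC$
circuits for parity on infinitely many lengths. Hence
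\begin{equation}\label{e:fin}
L_M\in\AC\quad\Longleftrightarrow\quad M\in\mathrm{FIN},
\end{equation}
which is the hardness in Point~1. For membership in $\Sigma^0_2$, note that
$L(A)\in\AC$ says: there is $d$ such that, for all $n$, some circuit of depth at most
$d$ and size at most $(n+2)^d$ decides $L(A)\cap\Sigma^n$. For given $A,d,n$ this
can be checked by exhaustive search.

For the last claim of Point~1, let $M_0$ be any machine. Let $M$ skip its input,
simulate $M_0$ on an empty tape, and accept if $M_0$ halts. If $M_0$ does not halt,
then $L_M\in\AC$. If it halts, then for every $k\geq1$ there is a history of length
between $k$ and $O(k^2)$. Padding inputs with ones, we get $\EQ\reduce L_M$. So
distinguishing the two cases would solve the halting problem.

Point~2 follows from Fact~\ref{f:GG}(b)--(d) and Proposition~\ref{p:fo}. Point~3
follows from Fact~\ref{f:GG}(b),(d) and Proposition~\ref{p:level}.

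\subsection{Lower bound for first-order logic with addition}

\begin{prop}\label{p:fo}
If a VPL $L$ is not length-synchronous, or is intermediate, then $L\notin\FO[+]$.
\end{prop}

\begin{proof}
In both cases there are rising contexts $\sigma=(u,v)$ and $\sigma'=(u',v')$ with
$|u|/|v|\neq|u'|/|v'|$, a context $(x,y)$ and a well-matched word $w$ such that
$((x,y)\circ(\sigma^i\circ\sigma')^j)w\in L$ for all $i,j\geq1$. In the first case
take $\sigma,\sigma'$ from an offending idempotent class. In the second take two
loops at the start symbol, and $x=y=w=\varepsilon$.

Write $\sigma^i\circ\sigma'=(u_i,v_i)$. The ratios $|u_i|/|v_i|$ are pairwise
distinct. The words $U=u_i^{|v_i|}$ and $V=v_i^{|u_i|}$ have a common length $m$,
which exceeds $|xwy|$ for large $i$. Since words of $L$ are well-matched,
\[
E_i=\{(p,q)\in\N_{>0}^2\mid xU^pwV^qy\in L\}
=\{(p,q)\in\N_{>0}^2\mid |v_i|\,p=|u_i|\,q\}.
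\]
So the sets $E_i$ are pairwise distinct.

Suppose that a sentence of $\FO[+]$ defines $L$. Write each position of $xU^pwV^qy$
as $mQ+r$ with a quotient $Q\in\N$ and a remainder $r\in[0,m-1]$. The boundaries of
the five factors $x,U^p,w,V^q,y$ have quotients in $\{0,p,p+q\}$ and remainders
independent of $p,q$. Within each of the five factors, the letter at a position
depends only on its remainder. Order is lexicographic on pairs $(Q,r)$, and addition
is componentwise with a carry of $0$ or $1$.

Thus the sentence translates, in the same way for all large $i$, into a two-sorted
formula with two kinds of atoms. The first kind are linear conditions on quotients
and $p,q$, whose meaning does not depend on $i$. The second kind are predicates on
remainders, whose meaning does not depend on $p,q$. Every such formula is equivalent
to a finite disjunction $\bigvee_j(\alpha_j\wedge\beta_j)$ in which $\alpha_j$ uses
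only the first sort and $\beta_j$ only the second. Indeed, this form is preserved by
Boolean operations, and an existential quantifier moves into the $\alpha_j$ or into
the $\beta_j$.

So, for large $i$, each $E_i$ is a union of some of the finitely many sets defined
by the $\alpha_j(p,q)$. This is a contradiction.
\end{proof}

\subsection{In \texorpdfstring{$\AC$}{AC0}: Levelwise synchronous and
quasi-counterfree}

\begin{prop}\label{p:level}
Let $P$ be a finite, weakly length-synchronous set of levels. Then $[P^*]\in\AC$,
and every quasi-counterfree VPL $L\subseteq[P^*]$ is in $\AC$.
\end{prop}

\begin{proof}
Try all factorizations $UV$ of the input in parallel. Cut $U$ before each call and
$V$ after each return. Check that the pieces are left, respectively right,
components of levels in $P$. Either component of a level $(u,v)\in P$ determines the
pair $(|u|,|v|)$. Write this pair into the first cell of each piece of $U$ and of
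$V^R$, and leave the other cells blank.

If $(U,V)$ is the context of some $\pi\in P^*$, then these arrays are layouts of the
same word. Apply Theorem~\ref{t:align} and check that aligned pieces form levels of
$P$. This decides $[P^*]$. It also provides the levels of $\pi=\pi_1\cdots\pi_m$,
each at the position of its call. The positions of the two pieces of $\pi_j$ give
$\|\pi_1\cdots\pi_{j-1}\|$.

Let $\eta(\pi)$ be the $\equiv_L$-class of $\pi$. It determines whether $[\pi]\in L$.
Choose $\omega\geq2$ such that all $\omega$-th powers in the finite monoid of classes
are idempotent. We claim that there is $p\geq1$ such that
\begin{equation}\label{e:mod}
\|\pi\|\in p\Z^2\quad\Longrightarrow\quad\eta(\pi)^{\omega+1}=\eta(\pi)^\omega.
\end{equation}
For an idempotent $e$, let $\Pi_e$ be the preimage under $\eta$ of the maximal group
with identity $e$. Let $\rho,\rho'\in\Pi_e$ satisfy $\|\rho\|=\|\rho'\|$. Then
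$g=\eta(\rho)\eta(\rho')^{-1}$ and $e$ are represented by $\rho\rho'^{\,\omega-1}$
and $\rho'^{\,\omega}$, which have the same pair of lengths. So all elements
$g^ie^{\omega-i}$ with $i\in[1,\omega]$ have representatives with one pair of
lengths. Fact~\ref{f:GG}(a) gives $g=e$, that is, $\eta(\rho)=\eta(\rho')$.

Let $V_e$ be the subgroup of $\Z^2$ generated by $\|\Pi_e\|$. By the Smith normal
form there is $p$ with $V_e\cap p\Z^2\subseteq\omega V_e$ for all $e$. Let
$\|\pi\|\in p\Z^2$ and $e=\eta(\pi)^\omega$. Then $\rho=\pi^{\omega+1}$ lies in
$\Pi_e$, and $\|\rho\|=\omega(\|\rho_2\|-\|\rho_1\|)$ for some
$\rho_1,\rho_2\in\Pi_e$. Hence
$\eta(\rho)=\eta(\rho\rho_1^\omega)=\eta(\rho_2^\omega)=e$, which
proves~\eqref{e:mod}.

Decorate each $\pi_j$ with $\|\pi_1\cdots\pi_{j-1}\|\bmod p$. The correctly decorated
words $\pi$ with $[\pi]\in L$ form a regular language. If a factor occurs twice in a
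row in a correctly decorated word, then its pair of lengths lies in $p\Z^2$. So this
language is aperiodic by~\eqref{e:mod}. The circuit evaluates an $\FO[<]$-sentence
for it on the call positions.
\end{proof}

\subsection{The intermediate case}\label{s:inter}

\subsubsection{Histories}
We may assume that $M$ is deterministic, has one semi-infinite tape, makes at least
one move, never writes a blank, and stops when it accepts. A configuration is a word
of tape symbols, exactly one of which is tagged with the state. The \emph{history}
of an accepted input is the word $c_0\$c_1\$\cdots c_t\$$ listing its computation.
Its rows $c_i$ are padded with blanks to the least common length that holds the input
and all head positions. Let $\Theta$ be the alphabet of histories.

Let $\psi(i,j)$ be an $\FO[<]$-formula that says the following about $w\in\Theta^+$.
\begin{itemize}
\item $w$ is a sequence of at least two configurations, each followed by $\$$. The
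first is initial, only the last is accepting, and some configuration ends with a
tagged or non-blank symbol.
\item If $i=1$, then $j$ is the position after the first $\$$.
\item If $i$ precedes the last row, then $j>i$ and $w_j$ is the symbol that one move
of $M$ puts in place of $w_i$, as determined by $w_i$ and its neighbours. Here $\$$,
and only $\$$, is replaced by $\$$.
\end{itemize}
Let $|w|=m$ and read positions modulo $m$. A pair $(w,r)$ with $r\in[0,m-1]$ is
\emph{valid} if $w\models\psi(k,k+r)$ for all $k\in[1,m]$. The second condition then
forces $r=|c_0\$|$. The third forces all rows to have equal length and to follow from
each other. So the valid pairs correspond one-to-one to the histories.

\subsubsection{Blocks and their potential}
A \emph{block} of length $|C|=m\geq1$ is a tuple $C=(w,i,j,\beta)$ with
$w\in\Theta^m$, two heads $i,j\in[1,m]$, and $\beta\in\{0,1\}^m$. We view it as a
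word of length $m$ over $\Theta\times\{0,1\}^3$. It is \emph{valid} if $(w,r)$ is,
where $r=(j-i)\bmod m$. There is a \emph{step}
\[
(w,i,j,\beta)\to(w,i+1,j+1,\beta')
\]
if $w\models\psi(i,j)$ and one of the following holds: $i<m$ and $\beta'=\beta$, or
$i=m$ and $\beta'$ arises from $\beta$ by turning one $0$ into $1$. Steps preserve
$w$ and $r$. Define the \emph{potential}
\[
\phi(C)=\begin{cases}
i-1+m|\beta|_1&\text{if $C$ is valid,}\\
(i-k-1)\bmod m&\text{if $k$ is least with }w\not\models\psi(k,k+r).
\end{cases}
\]
In the second case no step is possible when $i=k$. So in both cases
\begin{equation}\label{e:pot}
C\to C'\quad\Longrightarrow\quad\phi(C')=\phi(C)+1.
\end{equation}
Moreover $\phi(C)\geq0$, and $\phi(C)<|C|$ if $C$ is invalid.

\subsubsection{The language $L_M$}
Let $t\in\{0,1\}$. When $t=1$ we say that the block carries a \emph{token}. The word
$\lft(C,t)$ spells $C$ in call letters, with the first letter marked and labelled by
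$t$. The word $\rgt(C,t)$ spells $C$ in return letters, with the first letter marked
and, if $t=1$, followed by the internal letter $c$. So a token takes up space only
on the right. The language $L_M$ consists of all words
\begin{equation}\label{e:word}
\lft(C_1,t_1)\cdots\lft(C_k,t_k)\,
\bigl(\rgt(C'_1,t'_1)\cdots\rgt(C'_k,t'_k)\bigr)^R,\qquad k\geq0,
\end{equation}
for which there are bits $\omega_0,\dots,\omega_k$ with $\omega_0=\omega_k=0$ such
that, for all $j\in[1,k]$,
\begin{equation}\label{e:rules}
C_j=C'_j\text{ if }\omega_j=0,\qquad C_j\to C'_j\text{ if }\omega_j=1,\qquad
t'_j-t_j=\omega_j-\omega_{j-1}.
\end{equation}
By~\eqref{e:pot}, the bit $\omega_j$ just records whether $C_j\neq C'_j$.

\begin{lem}
$L_M$ is an intermediate VPL in $\TC$, and a witnessing grammar and a DVPA for it
are computable from $M$.
\end{lem}

\begin{proof}
Since $|C_j|=|C'_j|$, the two blocks occupy the same levels. Equality and the step
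relation are $\FO[<]$-definable on these levels, and~\eqref{e:rules} relates only
adjacent pairs of blocks. So $L_M=[X]$ for an effectively $\FO[<]$-definable $X$,
which is a submonoid because $\omega_0=\omega_k=0$.

Let $(u,v)$ be a context of $X$. Then $|u|$ is the number of returns in $v$, and
$|v|=|u|+\sum_jt'_j=|u|+\sum_jt_j$ is determined by $u$. Taking $k=1$, $C_1=C'_1$
and $t_1=t'_1\in\{0,1\}$ gives two different ratios. Lemma~\ref{l:spine} applies.
\end{proof}

\subsubsection{Long histories allow counting}
A full round of the heads on a valid block of length $m$ takes $m$ steps. Their $m$
tokens fill exactly the space of one block, so the rest of the right part need not
move.

\begin{prop}\label{p:lower}
Let $(w,r)$ be valid with $|w|=m$, and let $h\in[0,m]$. There is a map from
$\{0,1\}^m$ to words of one fixed length $O(m^4)$, with each output letter depending
on at most two input bits, such that the image of $\beta$ is in $L_M$ if, and only
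if, $|\beta|_0=h$.
\end{prop}

\begin{proof}
For $s\in[1,m+1]$ and $i\in[0,m-1]$ let
\[
B_{s,i}=(w,\ i+1,\ i+1+r,\ 1^{s-1}\beta_s\cdots\beta_m),
\]
and let $B_{s,m}=B_{s+1,0}$ for $s\leq m$. If $\beta_s=1$, then $B_{s,m}=B_{s,0}$.
If $\beta_s=0$, then $B_{s,0}\to B_{s,1}\to\dots\to B_{s,m}$.

Put $D=m+1$. Let $\Gamma_s$ be the sequence that has $D$ consecutive copies of each
of $B_{s,1},\dots,B_{s,m}$, with a token on the first copy of each. We build a left
and a right sequence of blocks from segments $s=1,\dots,m$:
\[
\begin{array}{c|c|c}
&\text{left segment}&\text{right segment}\\\hline
\beta_s=1&mD+1\text{ copies of }B_{s,0}&mD+1\text{ copies of }B_{s,0}\\
\beta_s=0&B_{s,0}\text{ followed by }\Gamma_s&\Gamma_s
\end{array}
\]
Append $h$ copies of $B_{m+1,0}$ on the right. Tokens occur only in the $\Gamma_s$.
Encode the two sequences as in~\eqref{e:word}.

On the right, $\Gamma_s$ has $mD$ blocks and $m$ letters $c$. So every segment, on
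either side, is encoded by exactly $m(mD+1)$ letters. A letter of segment $s$ depends
only on $\beta_s$ and on the bit stored in its own cell. Which cell this is may
depend on $\beta_s$, so for each value of $\beta_s$ one further bit is read.

The right side has $h-|\beta|_0$ more blocks than the left. So the word is not
well-matched unless $|\beta|_0=h$. Assume that $|\beta|_0=h$. Starting from
$B_{1,0}$, both sequences make the same steps in the same order, and the blocks with
tokens are exactly those at which a step has just been made. Let the $q$-th step be
made at index $l_q$ on the left and at index $r_q$ on the right. If it belongs to
segment $s$, then
\[
l_q-r_q=1+|\beta_1\cdots\beta_{s-1}|_0\in[1,m].
\]
Also $l_{q+1}-l_q\geq D$. Hence $r_1<l_1<r_2<l_2<\cdots$. Set $\omega_j=1$ exactly
when $r_q\leq j<l_q$ for some $q$. These bits satisfy~\eqref{e:rules}, and the first
and last of them are $0$.
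\end{proof}

In the statement, ``depending on at most two input bits'' is thus meant adaptively:
each output letter is computed by a decision tree of depth two. In particular the map
is computed by $\AC$ circuits, uniformly in the depth and size bounds over all $m$.

\subsubsection{Finitely many histories allow alignment}
The two sides of a word of $L_M$ need not spell the same blocks or the same tokens.
The potential lets us extract a word on which they do agree.

\begin{prop}\label{p:upper}
If $M$ has finitely many histories, then $L_M\in\AC$.
\end{prop}

\begin{proof}
There are finitely many valid blocks. Fix $F\geq1$ such that $\phi(C)<|C|+F-1$ for
all blocks $C$. The potential of a block is computable in $\AC$: evaluate
$\psi(k,k+r)$ for all $k$, and use a finite table if the block is valid.

The circuit checks that the input has the form $UV^R$, where $U$ is a product of
words $\lft(C_j,t_j)$ and $V$ is a product of words $\rgt(C'_j,t'_j)$. It does not
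yet compare their numbers. Write $m_j,\phi_j$ and $m'_j,\phi'_j$ for the lengths and
potentials of the blocks. Extend both sequences by $F$ dummy entries of length $1$,
token $0$ and potential $0$. Define
\[
\xi_j=\sum_{i\leq j}(m_i+t_i)-\phi_j,\qquad
\xi'_j=\sum_{i\leq j}(m'_i+t'_i)-\phi'_j.
\]
For a word of $L_M$, conditions~\eqref{e:rules} and~\eqref{e:pot} give $m_j=m'_j$ and
\[
\sum_{i\leq j}(t'_i-t_i)=\omega_j=\phi'_j-\phi_j.
\]
So $\xi_j=\xi'_j$. This extends to the dummy entries because $\omega_k=0$.

The circuit addresses blocks by their positions and does not know their indices. It
can compute $\xi'_j$, since the sum in its definition is the position in $V$ at which
the block ends. It can also compute $\xi_{j+F}-\xi_j$, which involves only $F+1$
consecutive entries. For every input of the above form,
\[
\xi'_{j+F}-\xi'_j\geq(F-1)+m'_{j+F}-\phi'_{j+F}>0.
\]
Therefore the numbers $\Xi_j=F^2+\xi'_j+\dots+\xi'_{j+F-1}$ increase strictly, with
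$\Xi_{j+1}-\Xi_j=\xi'_{j+F}-\xi'_j$. They are positive and at most linear in the
input length.

We build two arrays. For each block $C_j$, write the letter $(m_j,\ \xi_{j+F}-\xi_j)$
into the first array, at the position where the block starts in $U$. For each block
$C'_j$, write the letter $(m'_j,\ \xi'_{j+F}-\xi'_j)$ into cell $\Xi_j$ of the second
array. The distance to the next letter is the first component in the first array, and
the second component in the second array. So both arrays are layouts. For an input in
$L_M$ they are layouts of the same word.

Apply Theorem~\ref{t:align}, and reject if it rejects. Otherwise both sides have the
same number of blocks, corresponding blocks have equal lengths, and the circuit knows
which blocks correspond. It then checks~\eqref{e:rules} and $\omega_k=0$ directly.
\end{proof}

This completes the proof of Theorem~\ref{t:main}.

\subsection{Proof of Corollary~\ref{c:main}}
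Suppose that every intermediate VPL outside $\AC$ admits a reduction from some $K_i$.
Since $\AC$ is closed under $\reduce$, the equivalence~\eqref{e:fin} gives
\[
M\notin\mathrm{FIN}\quad\Longleftrightarrow\quad K_i\reduce L_M\text{ for some }i.
\]
The right-hand side says that there are $i$ and $d$ such that, for all $n$, some
reduction circuit of depth at most $d$ and size at most $(n+2)^d$ is correct on length
$n$. The languages $K_i$ and $L_M$ are uniformly decidable, so this condition is in
$\Sigma^0_2$. The complement of $\mathrm{FIN}$ is not, a contradiction.

For the second claim take $K_i=\MOD_{i+1}$. For the third, suppose that there were
only finitely many classes, and let the $K_i$ run through representatives of those
outside $\AC$.\qed

\section{Conclusion}\label{s:concl}

We have shown that membership of a VPL in $\AC$ is $\Sigma^0_2$-complete. The
algorithm of G\"oller and Grosshans therefore cannot be completed to a decision
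procedure for $\AC$, although it does decide definability in $\FO[+]$. The two
classes differ on VPLs, as the languages $\SM_{k,l}$ show. Intermediate VPLs can be
in $\AC$, $\TC$-complete, or outside $\AC$ without being hard for any modular
counting.

Some questions remain. Is membership in $\AC$ decidable for intermediate VPLs in
which each side of a loop determines the other side, and not merely its length? What
is the least depth of polynomial-size circuits for $\SM_{1,2}$? Finally, all languages
$L_M$ lie in $\TC$, so our reduction says nothing about the question of~\cite{GG}
whether membership of a VPL in $\TC$ is decidable.

\end{document}
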